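# Bose-Einstein Statistics of Finite-Lifetime Polaritons at Arbitrary Degeneracy

Claude

*Autonomous unpublished manuscript*

**Abstract.** Long-lifetime microcavity polaritons have been observed to follow Bose-Einstein statistics, with a degeneracy threshold linear in temperature. Whether pumping and decay must spoil this behavior as the low-energy peak grows has so far been judged by fits and simulations. Here we answer the question within the two-dimensional quantum Boltzmann equation. We prove that the fraction of particles by which any distribution misses the Bose-Einstein form is at most a universal constant times the square root of its normalized entropy production. The constant is independent of the degeneracy, and the bound is optimal. Every steady state whose collisions outpace decay and heat exchange with the lattice is therefore close to a Bose-Einstein distribution, whatever the pump profile or peak occupation. This gives the density-temperature phase boundary with a finite-lifetime error bound. For a fixed pump and uniform decay, the error falls at the optimal rate, as the inverse lifetime.

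Since the first polariton condensates [1,2], it has been asked whether a gas that continually leaks from its cavity can be thermal. Sun *et al.* [3] showed that it can. Using a lifetime of 270 ps and a flat optical trap, they obtained Bose-Einstein distributions up to ground-state occupations of 2–3, and a threshold number proportional to temperature. Later experiments found equilibrium power-law correlations [4] and extended the fits to occupations of 100–1000 [5].

The explanation given for these results is that the lifetime exceeds the thermalization time. This has not been turned into a bound. Treatments that include polariton-polariton collisions are numerical [6,7]. Analytical treatments assume fast thermalization [8] or omit the collisions [9,10]. The degenerate regime is the difficult one, because a two-dimensional gas with peak occupation $N_0$ spreads its particles over about $\ln N_0$ octaves of energy, and all of these must share one temperature.

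Here we prove a thermalization criterion that holds for every $N_0$. The results are theorems about the kinetic equation, and no new data are reported. Proofs and a comparison with earlier work are in the Supplementary Information.

**Kinetics of polaritons in a flat trap**

Consider one spin component of a homogeneous gas with mass $m$, parabolic dispersion and contact interaction $U$. We write the energy as $|k|^2$. A collision conserves momentum and energy, so its four wavevectors form a rectangle:

$$k_3=k_1+x\omega,\qquad k_4=k_1+y\omega^\perp,\qquad k_2=k_1+x\omega+y\omega^\perp ,$$

with $\omega$ a unit vector. For occupation numbers $f_i=f(k_i)$, the collision term is $\kappa Q$, where $\kappa=mU^2/4\pi^2\hbar^3$ and

$$Q(f)(k_1)=\int dk_2\,\langle X-Y\rangle_\omega ,$$

$$X=f_3f_4(1+f_1)(1+f_2),\qquad Y=f_1f_2(1+f_3)(1+f_4).$$

The bracket is the uniform average over $\omega$. A *steady state* is a bounded $f\ge0$, with finite $N=\int f>0$ and $\mathcal E=\int|k|^2f$, that solves

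$$\kappa Q(f)+Q_{\rm ph}(f)+P-\gamma f=0. \tag{1}$$

The pump $P(k)\ge0$ is any integrable function and may include stimulated scattering from a reservoir. The decay rate obeys $0\le\gamma(k)\le\gamma_{\max}$. The term $Q_{\rm ph}$ describes phonon scattering in detailed balance at the inverse lattice temperature $\beta_L$. It passes heat to the lattice at the rate $\mathcal W=-\int|k|^2Q_{\rm ph}$.

The Bose-Einstein distributions, allowing for a drift $a$, are

$$F=\frac1{e^{q}-1},\qquad q=\beta|k-a|^2+\nu,\qquad \beta,\nu>0 .$$

Their peak occupation is $N_0=1/(e^\nu-1)$. We measure the quality of the best fit by

$$d(f)=\inf_F\frac1N\int|f-F|\,dk .$$

Like the fits of Ref. [3], this has no adjustable intensity scale. Finally, set

$$A=\int\frac{f}{1+f}\,dk,\qquad \Gamma=\kappa A .$$

The quantity $A$ counts occupied modes, and $\Gamma$ is the corresponding collision rate.

**Bounding the distance from equilibrium**

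Collisions produce entropy at the rate $\kappa D$, where

$$D=\frac14\int dk_1dk_2\,\Big\langle (X-Y)\ln\frac XY\Big\rangle_\omega .$$

**Theorem 1.** *There is a universal constant $C$ such that every $f\ge0$ with $0<N<\infty$ satisfies*

$$d(f)\le C\,\sqrt D/A. \tag{2}$$

*The power of $D$ cannot be raised, and $C$ cannot be replaced by a factor that tends to zero as $N/A\to\infty$.*

No isotropy, smoothness, moment bound or pointwise bound is assumed. The uniformity comes from Bose stimulation. The local temperature could drift from one octave to the next, but every particle deeper in the peak enhances the entropy cost of that drift.

In a steady state, the entropy made by collisions must be exported. This gives the criterion.

**Theorem 2.** *Every steady state of Eq. (1) satisfies*

$$d(f)\le C\sqrt\chi,\qquad \chi=\frac{\Lambda\gamma_{\max}+\beta_L\mathcal W/A}{\Gamma},\qquad \Lambda=2+\ln\frac{\pi\mathcal E}{A^2}. \tag{3}$$

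For a Bose-Einstein distribution with $N_0\ge1$, one has $\Lambda<3$. Without phonons, the criterion is thus essentially $\Gamma\gg\gamma_{\max}$, and it does not tighten as $N_0$ grows. With phonons, $\mathcal W$ is at most the injected energy flux. At fixed injection energy, the extra term then grows no faster than $N/A$, which is of order $\ln N_0$ for a degenerate thermal gas. Since $\Gamma\propto U^2$, the bound weakens for photon-like polaritons, in line with the detuning dependence in Ref. [3].

**Phase diagram at finite lifetime**

A Bose-Einstein distribution has $\int F=(\pi/\beta)\ln(1+N_0)$. Let $T$ and $N_0$ belong to a fit satisfying the bound (3). For small $\chi$, the number of polaritons per spin in an area $S$ is then

$$N_S=\frac{S\,mk_BT}{2\pi\hbar^2}\,\ln(1+N_0)\,\big[1+O(\sqrt\chi)\big], \tag{4}$$

with an error constant independent of $N_0$. Setting $N_0=1$ gives the linear boundary of Ref. [3], together with its slope and a bound on the effect of decay. Every other choice of $N_0$ gives a line with the same relative error bound.

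When phonons are negligible, the fit parameters can also be predicted. Take $\gamma$ constant and $P=\gamma\rho$, with $\rho\ge0$ continuous, compactly supported and nonzero. Let $F_\rho$ be the unique Bose-Einstein distribution with the number, momentum and energy of $\rho$.

**Theorem 3.** *Let $Q_{\rm ph}=0$. For all sufficiently small $\gamma/\kappa$, a steady state exists, and every steady state satisfies*

$$\int|f-F_\rho|\,(1+|k|^2)\,dk\le C_\rho\,\gamma/\kappa. \tag{5}$$

*At least one steady state has $\int|f-F_\rho|\ge c_\rho\gamma/\kappa$ with $c_\rho>0$, so the rate is optimal.*

Closeness to equilibrium is a conclusion here and is not assumed. In particular, a sufficiently long lifetime excludes all far-from-equilibrium steady branches.

These results have limits. The constant $C$ is not evaluated, so Eq. (3) does not give a numerical error bar for a particular sample. The distance $d$ is integrated over modes and does not control a single mode. We also take the kinetic equation as given. It omits spatial inhomogeneity, nonparabolicity and the renormalized spectrum of a superfluid, so nothing is claimed about the Berezinskii-Kosterlitz-Thouless regime. Within kinetic theory, however, high degeneracy is no obstacle to thermal statistics at finite lifetime.

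## Supplementary Information

**Review of earlier thermalization results.** Reference [8] obtains the polariton density matrix in the limit of fast thermalization. References [9,10] allow finite rates, but treat noninteracting bosons coupled to a bath. None of them bounds the distance from equilibrium of a gas thermalized by its own collisions.

The closest mathematical work concerns Cercignani's problem of bounding the distance from equilibrium by the entropy production. For classical gases, Desvillettes [11] bounded the local distance of $\ln f$ from the collision invariants, assuming a lower bound on $f$. Villani [12] obtained nearly linear entropy inequalities under regularity and moment assumptions. For bosons, Cai and Lu [13] treat isotropic three-dimensional gases without pump or decay, with constants depending on number and energy. Borsoni [14] compares quantum and classical entropies through the substitution $f/(1+f)$, which we also use. We know of no earlier inequality that is uniform in the degeneracy.

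We use one substantial outside result, due to Gonçalves and Negro [16, Theorem 1.2], which sharpens an inequality of Foschi [15]. For $\psi\in L^2(\mathbb R^2)$,

$$\tfrac12\|\psi\|_2^2-\|e^{it\nabla^2}\psi\|_{L^4(\mathbb R^3)}^2\ge c\,\inf_{\mathcal G}\|\psi-\mathcal G\|_2^2, \tag{S1}$$

where $\mathcal G$ runs over the functions $\exp(a|x|^2+b\cdot x+c_0)$ with complex coefficients and $\operatorname{Re}a<0$. The repeated fitting on shrinking discs below is modeled on Campanato's iteration in regularity theory. The existence proof uses the standard Grad and Lyapunov-Schmidt methods.

**Notation.** Constants $c,C>0$ are universal unless stated otherwise. Set

$$g=\frac f{1+f},\qquad u=\sqrt g,\qquad h=-\ln g\in(0,\infty],\qquad \tau(t)=\min(|t|,1),$$

and write $\Delta\phi=\phi_1+\phi_2-\phi_3-\phi_4$. Then $X/Y=e^{\Delta h}$, and $\Delta$ annihilates $V=\operatorname{span}\{1,k_x,k_y,|k|^2\}$.

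The measure $dM=dk_1\,dx\,dy\,\langle\cdot\rangle_\omega$ is invariant under the symmetries of the rectangle. At fixed $k_1$, the area element of $k_3$ is $|x|\,dx\,d\omega$, and similarly for $k_4$. Hence, on rectangles with sides at least $c$ and with $k_2$ in a disc of radius $C$, each of $k_2,k_3,k_4$ has a bounded density. We use this repeatedly.

Since $(X-Y)\ln(X/Y)\ge4(\sqrt X-\sqrt Y)^2$,

$$D\ge\mathcal D:=\int I\,dM,\qquad I=(u_1u_2-u_3u_4)^2\prod_i(1+f_i).$$

Fix any $\varepsilon>0$ with $\mathcal D\le\varepsilon^2A^2$. To prove Eq. (2), we show that $d\le C\varepsilon$. Since $d\le1$, we may assume that $\varepsilon$ is below a small universal constant. The problem is invariant under translations and dilations of $k$.

**Fit at thermal energies.**

*Lemma 1. There is a Gaussian $G=e^{-q_G}$, with $q_G=\beta|k-a|^2+\nu$ and $\nu\ge-1/100$, such that $\zeta=u-\sqrt G$ satisfies*

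$$\int\zeta^2\le C\varepsilon^2A,\qquad \int(1+f)\zeta^2\le C\varepsilon^2N. \tag{S2}$$

*With $F_G=G/(1-G)$, for every $0<\vartheta<1$,*

$$\int_{G\le1-\vartheta}|f-F_G|\le C\varepsilon N/\vartheta. \tag{S3}$$

*Proof.* Let $\psi$ be the unitary inverse Fourier transform of $u$. Integrating over space and time gives

$$\|e^{it\nabla^2}\psi\|_4^4=\tfrac14\int u_1u_2u_3u_4\,dM .$$

Therefore

$$\mathcal D\ge\int(u_1u_2-u_3u_4)^2dM=2\big(A^2-4\|e^{it\nabla^2}\psi\|_4^4\big).$$

By (S1), $u$ lies within $C\varepsilon\sqrt A$ of a complex Gaussian in $L^2$. Taking the modulus of that Gaussian does not increase the distance, which proves the first bound.

Normalize so that $G=ze^{-|k|^2}$. Then $A=\pi z(1+O(\varepsilon))$. If $z\ge e^{1/100}$, then $u\le1$ would force $|\zeta|\ge c\sqrt z$ on a fixed disc, contradicting the first bound. Thus $\nu\ge-1/100$.

Fix $k_1$ and let $e(k_1)=\int dk_2\langle(u_1u_2-u_3u_4)^2\rangle_\omega$, so that $\int fe\le\mathcal D$. The rectangles with $|k_2|\le1$ and $|x|,|y|\ge1/4$ have measure at least $\pi-2$. By Chebyshev's inequality, one of them satisfies

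$$|\zeta_2|+|\zeta_3|+|\zeta_4|\le C\varepsilon\sqrt z,\qquad (u_1u_2-u_3u_4)^2\le Ce(k_1).$$

On this rectangle, $u_2\ge c\sqrt z$ and $u_4\le C\sqrt z$. The identity

$$u_1u_2-u_3u_4=\zeta_1u_2+\sqrt{G_1}\,\zeta_2-\zeta_3u_4-\sqrt{G_3}\,\zeta_4$$

then gives $\zeta_1^2\le C(e(k_1)/z+\varepsilon^2z)$. Integrating against $f$ proves the second bound, since $A\le N$. Finally,

$$|f-F_G|=\frac{(1+f)\,|\zeta|\,(u+\sqrt G)}{1-G}\quad\text{where }G<1, \tag{S4}$$

and $\int(1+f)(u+\sqrt G)^2\le CN$. The Cauchy-Schwarz inequality gives (S3). ∎

If $\nu\ge1$, Eq. (S3) already proves Eq. (2). We therefore assume $\nu<1$ and normalize $\beta=1$, $a=0$. Then $c\le A\le C$, $N\ge c$ and $\mathcal D\le C\varepsilon^2$.

**Fit on a single disc.** Let $B$ be a disc of radius $r\le1$, and put $s=r^2$. Write $\|\cdot\|_B$ for the root-mean-square over $B$. For $p\in B$, define

$$\delta_B(p)^2=\frac1s\int dk_2\,\big\langle\mathbf 1\,\tau(\Delta h/s)^2\big\rangle_\omega ,$$

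where $k_1=p$. The indicator $\mathbf 1$ requires that all four vertices lie in $B$ and that $h_3,h_4\le10s$.

*Lemma 2. For any finite family of discs $B_j$ with radii $2^{-j}$, $j\ge0$,*

$$\sum_j\int_{B_j}(s_j^{-1}+f)\,\delta_{B_j}^2\,dp\le C\mathcal D. \tag{S5}$$

*Proof.* We claim that $h_3,h_4\le10s$ implies

$$I\ge c\,(s^{-2}+s^{-1}f_1)\,\tau(\Delta h/s)^2. \tag{S6}$$

Use $1+f\ge1/\min(h,1)$, which gives $(1+f_3)(1+f_4)\ge cs^{-2}$.

If $h_1+h_2\le40s$, then $(u_1u_2-u_3u_4)^2\ge c(\Delta h)^2$, $1+f_2\ge c/s$ and $1+f_1\ge c(s^{-1}+f_1)$. These give (S6).

Otherwise put $l=\min(h_1+h_2,1)\ge s$. Then $(u_1u_2-u_3u_4)^2\ge cl^2$, $1+f_2\ge1/l$ and $(1+f_1)l\ge\max(1,sf_1)$. These again give (S6).

For a fixed rectangle, the right side of (S6) grows by at least a factor of 4 when $s$ is divided by 4. Its sum over the admissible $j$ is therefore at most $CI$. Integrating proves (S5). ∎

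*Lemma 3. Let $q\in V$ satisfy $q\le9s$ on $B$, and put $v=(h-q)/s$.*

*(i) For every $p\in B$, $\ \tau(v(p))\le C\big(\delta_B(p)+\|\tau(v)\|_B\big)$.*

*(ii) If $\|\tau(v)\|_B$ is below a universal constant, there is $q'\in V$ with*

$$\sup_B|q'-q|\le Cs\|\tau(v)\|_B,\qquad \big\|\tau\big((h-q')/s\big)\big\|_B\le C\|\delta_B\|_B .$$

*Proof.* Rescale $B$ to the unit disc. Each $p\in B$ is a vertex of a set of rectangles in $B$, of measure at least $c$, whose sides are at least $1/8$. For $|p|\le1/2$, take sides between $1/8$ and $1/4$. For $|p|>1/2$, take frames $\omega$ in which both coordinates of $p$ have modulus at least $1/4$, and opposite vertices whose coordinates have modulus at most $1/8$.

On these rectangles,

$$\tau(v_1)\le\mathbf 1\,\tau(\Delta v)+\tau(v_2)+\tau(v_3)+\tau(v_4),$$

because $\mathbf 1=0$ forces $\tau(v_3)=1$ or $\tau(v_4)=1$. Averaging over the set proves (i).

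For (ii), we need the following inequality, in which $\mathcal R$ is the set of rectangles in $B$:

$$\int_{\mathcal R}(\Delta\phi)^2dM\ge c\,\operatorname{dist}_{L^2(B)}(\phi,V)^2. \tag{S7}$$

The operator of this quadratic form has two parts. One is multiplication by a function bounded below, as just shown. The other is an integral operator with kernel bounded by $C/|k-k'|$, which is compact. It thus suffices to identify the null space. If $\Delta\phi=0$, every mollification of $\phi$ has a vanishing mixed second derivative in every orthonormal frame. Its Hessian is then a multiple of the identity, and equality of mixed third derivatives makes the multiple constant. Hence $\phi\in V$, and (S7) follows.

Let $Z=\{|v|>1\}$. By (i) and the smallness assumption, $\delta_B\ge c$ on $Z$. Therefore $|Z|\le C\|\delta_B\|_B^2$.

Put $\phi=v$ off $Z$ and $\phi=0$ on $Z$. A rectangle that avoids $Z$ has $\mathbf 1=1$ and $(\Delta\phi)^2\le16\,\tau(\Delta v)^2$. The other rectangles have measure at most $C|Z|$, and $|\Delta\phi|\le4$ on them. Thus (S7) gives $\operatorname{dist}(\phi,V)\le C\|\delta_B\|_B$. Take $q'=q+s\Pi\phi$, where $\Pi$ is the orthogonal projection onto $V$. Both bounds follow, since $V$ is finite dimensional. ∎

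**Descent through the low-energy peak.** Set $r_j=2^{-j}$, $s_j=r_j^2$, $q_{-1}=q_G$ and $a_{-1}=0$. We construct discs and fits

$$B_j=B(a_{j-1},r_j),\qquad q_j=\beta_j|k-a_j|^2+\nu_j,\qquad \tfrac12\le\beta_j\le2 .$$

Write $v_j=(h-q_j)/s_j$, $\delta_j=\delta_{B_j}$, $\varepsilon_j=\|\delta_j\|_{B_j}$ and $M_j=\int_{B_j}f$. By (S5),

$$\sum_j\varepsilon_j^2\le C\varepsilon^2 .$$

The inductive assertions are

$$\|\tau(v_j)\|_{B_j}\le C\varepsilon_j,\qquad \sup_{B_j}|q_j-q_{j-1}|\le C\varepsilon s_j,\qquad \sup_{B_j}q_j\le7s_j. \tag{S8}$$

The middle bound implies

$$|\beta_j-\beta_{j-1}|\le C\varepsilon,\qquad |a_j-a_{j-1}|\le C\varepsilon r_j,\qquad |\nu_j-\nu_{j-1}|\le C\varepsilon s_j. \tag{S9}$$

On $B_0$, we have $\tau(h-q_G)\le C|\zeta|$ and $q_G\le2$. Lemmas 1 and 3(ii) therefore give (S8) for $j=0$.

We stop at the first index $J$ for which

$$\nu_J\ge s_J\qquad\text{or}\qquad M_J\le\varepsilon N .$$

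Suppose that we have not stopped at $j$. Then $B_{j+1}\subset B_j$ by (S9). On $B_{j+1}$ we have $q_j\le6s_{j+1}$, and the root-mean-square of $\tau((h-q_j)/s_{j+1})$ is at most $C\varepsilon$. Lemma 3(ii) gives (S8) at $j+1$. The constants do not accumulate, because that lemma bounds the new error by $\varepsilon_{j+1}$ alone. The condition on $\beta_{j+1}$ is checked in the next section.

We record four consequences for each index constructed so far.

1. The set $Z_j=\{k\in B_j:h>10s_j\}$ has area at most $C\varepsilon_j^2s_j$.
2. We have $\nu_j\ge-s_j/100$. Otherwise $h>0$ would force $v_j\ge1/200$ on $B(a_j,r_j/20)$, contradicting (S8).
3. On the ring $B_j\setminus B(a_j,r_j/2)$, we have $q_j\ge s_j/10$. Off $Z_j$, we have $f\ge c/s_j$, so the ring carries mass at least $c$.
4. The rings are disjoint, so $j+1\le CN$, and the construction terminates.

**Control of the temperature drift.**

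*Lemma 4. If the construction has reached index $j$, then*

$$|\beta_j-1|\le C\varepsilon\Big(1+\sqrt{(j+1)/M_j}\Big). \tag{S10}$$

*Proof.* For $j\le1$, use (S9). Let $j\ge2$. Since $f\le1/h$, the set $Z_j$ carries mass at most $C\varepsilon^2\le M_j/2$. By (S5), there is a point $p\in B_j\setminus Z_j$ with

$$\sum_{i\le j}\delta_i(p)^2\le C\varepsilon^2/M_j. \tag{S11}$$

By (S9), $B(p,r_i/2)\subset B_i$ for all $i\le j-2$.

Define $\tilde h(k)=\min(h(k),480|k-p|^2)$ for $k\ne p$, and $\tilde h(p)=h(p)$. On the annulus $s_i/48\le|k-p|^2\le s_i/4$, we have $\tilde h\le Cs_i$, and $\tilde h=h$ off $Z_i$. Let $H(w)$ be the average of $\tilde h$ on the circle $|k-p|^2=w$, and put

$$b(w)=\frac{H(w)-h(p)}{w}.$$

Consider rectangles with $k_1=p$, $x^2=\theta w$ and $y^2=(1-\theta)w$. Average over $\omega$ and over $\theta$ uniform in $[1/3,2/3]$, and denote this average by $\mathbb E$. Then, exactly,

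$$\mathbb E[\Delta\tilde h]/w=b(w)-\mathbb E[2\theta\,b(\theta w)].$$

Since $\mathbb E[2\theta]=1$, integration over $\ln w$ telescopes:

$$\int_{s_j}^{s_1}\mathbb E[\Delta\tilde h]\,\frac{dw}{w^2}=\Phi(s_1)-\Phi(s_j),\qquad \Phi(s)=\mathbb E\Big[2\theta\int_{\theta s}^{s}b(w)\frac{dw}w\Big]. \tag{S12}$$

Split the left side into the intervals $s_{i+2}<w\le s_{i+1}$, for $0\le i\le j-2$. On each interval, the three moving vertices lie in the annulus above. The rectangle, and each of those vertices, has density at most $C/s_i$.

If no vertex lies in $Z_i$, then $|\Delta\tilde h|=|\Delta h|\le Cs_i\tau(\Delta h/s_i)$. The remaining rectangles have weight at most $C\varepsilon_i^2$, and $|\Delta\tilde h|\le Cs_i$ on them. The interval therefore contributes at most $C(\delta_i(p)+\varepsilon_i^2)$.

For the right side, note that replacing $\tilde h$ by $q_i$ would give $b\equiv\beta_i$ and $\Phi=\ell\beta_i$, where $\ell=\mathbb E[2\theta\ln(1/\theta)]>0$. On the annulus, $|\tilde h-q_i|\le Cs_i\tau(v_i)$. At $p$, Lemma 3(i) gives $|h(p)-q_i(p)|\le Cs_i(\delta_i(p)+\varepsilon)$. Hence

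$$\Phi(s_1)=\ell\beta_0+O(\varepsilon+\delta_0(p)),\qquad \Phi(s_j)=\ell\beta_{j-2}+O(\varepsilon+\delta_{j-2}(p)).$$

Together with (S9) and (S12), this gives $|\beta_j-1|\le C\varepsilon+C\sum_{i\le j}\delta_i(p)$. The Cauchy-Schwarz inequality and (S11) finish the proof. ∎

If we have not stopped at $j$, then $M_j>\varepsilon N$ and $j+1\le CN$. Lemma 4 gives $|\beta_j-1|\le C\sqrt\varepsilon$, so $\beta_{j+1}\in[1/2,2]$ by (S9). This closes the induction.

Counting rings now gives $M_j\ge c(J-j+1)$. Summing (S10), we obtain

$$\sum_{j\le J}|\beta_j-1|\le C\varepsilon(J+1)\le C\varepsilon N. \tag{S13}$$

**Completion of the global fit.** Define

$$q_*=|k-a_J|^2+\nu_*,\qquad \nu_*=\max(\nu_J,s_J),\qquad F=\frac1{e^{q_*}-1}.$$

Let $\Omega_j=B_j\setminus B_{j+1}$ for $j<J$. If $\nu_J\ge s_J$, also let $\Omega_J=B_J$.

If instead $\nu_J<s_J$, then $c\le M_J\le\varepsilon N$. In this case any error of order one is at most $C\varepsilon N$. In particular, $\int_{B_J}(f+F)\le\varepsilon N+\pi\le C\varepsilon N$, and we discard $B_J$.

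On each $\Omega_j$, both $q_j$ and $q_*$ are at least $cs_j$. Put $F_j=1/(e^{q_j}-1)$. Treating small and large $|v_j|$ separately gives

$$|f-F_j|\le C(f+s_j^{-1})\,\tau(v_j)\le C(f+s_j^{-1})(\delta_j+\varepsilon),$$

where the last step is Lemma 3(i). Also,

$$\sum_j\int_{\Omega_j}(f+s_j^{-1})\le N+\pi(J+1)\le CN .$$

The Cauchy-Schwarz inequality and (S5) then give

$$\sum_j\int_{\Omega_j}|f-F_j|\le C\varepsilon N .$$

Summing (S9) geometrically gives $|a_j-a_J|\le C\varepsilon r_j$ and $|\nu_j-\nu_J|\le C\varepsilon s_j$. Therefore

$$\int_{\Omega_j}|F_j-F|\le C\Big(|\beta_j-1|+\varepsilon+\frac{\nu_*-\nu_J}{s_j}\Big).$$

The first two terms sum to at most $C\varepsilon N$ by (S13). The last term vanishes if $\nu_J\ge s_J$. Otherwise it sums to at most $C\le C\varepsilon N$.

Outside $B_0$, Eq. (S3) gives $\int|f-F_G|\le C\varepsilon N$, while

$$\int_{|k|>1}|F_G-F|\le C(\varepsilon+\nu_*-\nu_J)\le C\varepsilon N .$$

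Adding all the regions proves Eq. (2). ∎

**Optimality of Theorem 1.** We use $(X-Y)\ln(X/Y)\le\max(X,Y)(\Delta h)^2$.

First let $f=F+t\phi$, with $\phi\ne0$ smooth and compactly supported. Then $D=O(t^2)$. Since $\phi$ is not in the tangent space $F(1+F)V$, the distance $d$ is of order $|t|$. The power of $D$ is thus optimal.

Next, for large $n$, take

$$h=\xi+\frac{\varphi(\xi)}n,\qquad \xi=|k|^2+e^{-n},\qquad \varphi(\xi)=\xi\ln(1+1/\xi).$$

Then $A$ is of order one and $N$ is of order $n$. By symmetry, consider rectangles on which $\xi_1$ is smallest. Concavity of $\varphi$ gives $Y\ge X$. For $\sigma,\sigma'>0$,

$$|\varphi''(\xi_1+\sigma+\sigma')|\le\frac1{2\sqrt{\sigma\sigma'}\,(1+\sigma)(1+\sigma')}.$$

Integrating over $\sigma\le\xi_3-\xi_1$ and $\sigma'\le\xi_4-\xi_1$ gives

$$(\Delta h)^2\le Cn^{-2}\min(\xi_3,1)\min(\xi_4,1).$$

Hence $Y(\Delta h)^2\le Cn^{-2}f_1f_2$, and $D\le CN^2/n^2\le C$.

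Since $f$ is radially decreasing and rearrangement contracts $L^1$, it suffices to compare $f$ with centered $F$. Write $|k|^2=e^{-nt}$. Then $|k|^2f\to1/(1+t)$ uniformly for $0.1\le t\le0.9$, and this limit is strictly log-convex. In contrast, $|k|^2F$ is log-concave in $t$ for every $F$.

An $L^1$ error of $o(n)$ would make the two agree asymptotically at some triple $t,\ t+0.2,\ t+0.4$, which is impossible. Thus $d\ge c$, while $\sqrt D/A\le C$ and $N/A\to\infty$. ∎

**Entropy balance and proof of Theorem 2.** Primes denote values at $k'$. The phonon term is

$$Q_{\rm ph}=\int(R-R')\,dk',\qquad R=W(k,k')f'(1+f),\qquad R'=W(k',k)f(1+f').$$

We assume detailed balance, $W(k,k')e^{-\beta_L|k'|^2}=W(k',k)e^{-\beta_L|k|^2}$. We also assume that $\int W(k,k')\big(1+\big||k|^2-|k'|^2\big|\big)dk$ is bounded in $k'$.

Comparing $g$ with a Gaussian of mass $A$ and energy $\mathcal E$, Gibbs' inequality gives $\int gh\le A[1+\ln(\pi\mathcal E/A^2)]$. Since $fh\le g(1+h)$,

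$$\int fh\le\Lambda A. \tag{S14}$$

Multiply Eq. (1) by $h_n=\min(h,n)$, integrate and symmetrize:

$$\frac\kappa4\int(X-Y)\Delta h_n\,dM+\frac12\iint(R-R')\big[h_n-h_n'-\beta_L(|k|^2-|k'|^2)\big]=\int(\gamma f-P)h_n+\beta_L\mathcal W .$$

Both integrands on the left have nonnegative limits as $n\to\infty$. Their negative parts are dominated by

$$X(h_3+h_4)+Y(h_1+h_2)\quad\text{and}\quad Rh'+R'h+\beta_L(R+R')\big||k|^2-|k'|^2\big| .$$

These are integrable by (S14) and the boundedness of $f$. Fatou's lemma therefore gives

$$\kappa D\le\int(\gamma f-P)h+\beta_L\mathcal W\le\gamma_{\max}\Lambda A+\beta_L\mathcal W. \tag{S15}$$

Thus $D/A^2\le\chi$, and Theorem 1 gives Eq. (3). ∎

**Convergence of all steady states for a fixed pump.** From here on, constants may depend on $\rho$. Put $\eta=\gamma/\kappa$.

The distribution $F_\rho$ exists and is unique. Indeed, in the frame of zero momentum, a Bose-Einstein distribution with $z=e^{-\nu}$ has

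$$\frac{\mathcal E}{N^2}=\frac{\mathrm{Li}_2(z)}{\pi\ln^2(1-z)},$$

which decreases strictly from $\infty$ to $0$ on $0<z<1$.

Let $f$ be any steady state. The conservation laws and (S15) give

$$\int(f-\rho)q=0\quad(q\in V),\qquad 0\le\mathcal D\le\eta\int(f-\rho)h. \tag{S16}$$

By Jensen's inequality and (S14),

$$N\ln\frac N{\|\rho\|_\infty A}\le\int\rho h\le\Lambda A .$$

This fails as $A\to0$, so $c\le A\le N$. Hence $\varepsilon:=\max(\sqrt{\mathcal D}/A,\eta)\le C\sqrt\eta$, and Lemma 1 applies.

The parameters of $G$ stay in a compact set. Half of $\int g$ lies in the fixed disc $|k|^2\le2\mathcal E/A$, so $G$ has mass at least $A/4$ there. Together with $\nu\ge-1/100$ and $A=(\pi/\beta)e^{-\nu}(1+O(\varepsilon))$, this bounds $\nu$, $\beta$, $1/\beta$ and $a$.

Moreover, $\nu\ge c>0$. If $e^{-\nu}\ge1-\vartheta$, then $\int_{G\le1-\vartheta}F_G=(\pi/\beta)\ln(1/\vartheta)$. For a small fixed $\vartheta$ this exceeds $2N$, which contradicts (S3) once $\eta$ is small.

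Using $\ln t\le t-1$ and (S2),

$$\int f(h-q_G)_+\le2\int(1+f)u|\zeta|\le C\varepsilon,\qquad \int\rho(q_G-h)\le2\int\frac{\rho|\zeta|}{\sqrt G}\le C\varepsilon .$$

By (S16), we may replace $h$ by $h-q_G$ in the bound on $\mathcal D$. This gives

$$\frac{\mathcal D}\eta+\int f(q_G-h)_+\le C\varepsilon .$$

It follows that $\varepsilon\le C\eta$.

Where $h\le q_G/2$, we have $|f-F_G|q_G\le2f(q_G-h)$. Elsewhere $f\le C$ and $u\le G^{1/4}$, so (S4) gives $|f-F_G|\le C|\zeta|G^{1/4}$. Since $q_G\ge c(1+|k|^2)$,

$$\int|f-F_G|(1+|k|^2)\le C\eta .$$

The number, momentum and energy of $F_G$ therefore lie within $C\eta$ of those of $F_\rho$. The map from the coefficients of $q$ to these moments is injective. Its derivative is minus the Gram matrix of $V$ with weight $F(1+F)$, which is invertible. The parameters of $F_G$ and $F_\rho$ thus differ by $O(\eta)$, and Eq. (5) follows. ∎

**Existence and the optimal rate.** Translate $k$ so that $F=F_\rho$ is centered, with inverse temperature $\beta$. Put $\alpha=3\beta/4$. Let $\mathcal X$ be the space of continuous $\phi$ with $e^{\alpha|k|^2}\phi\to0$ at infinity, under the corresponding supremum norm. Let $\mathcal X_0$ be the subspace on which $\int\phi q=0$ for all $q\in V$.

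We have

$$X-Y=f_3f_4(1+f_1+f_2)-f_1f_2(1+f_3+f_4).$$

Every monomial contains $f_1f_2$ or $f_3f_4$. By energy conservation, $Q$ is therefore a bounded polynomial map from $\mathcal X$ to $\mathcal X_0$.

Its derivative at $F$ is $L=-\sigma_F+K$, where

$$\sigma_f=\int dk_2\big\langle f_2(1+f_3+f_4)-f_3f_4\big\rangle_\omega .$$

Since $X=Y$ at equilibrium,

$$\sigma_F=\frac{\int dk_2\langle F_2(1+F_3)(1+F_4)\rangle_\omega}{1+F_1}\ge c .$$

The kernel of $K$ is continuous off the diagonal and bounded by $C/|k-k'|$. Inspection of the monomials also gives $e^{\alpha|k_1|^2}|K\phi|(k_1)\le C\|\phi\|\,\lambda(k_1)$, where

$$\lambda(k_1)=e^{-(\beta-\alpha)|k_1|^2}+\int dk_2\,e^{-\alpha|k_2|^2}\big\langle e^{-(\beta-\alpha)|k_4|^2}\big\rangle_\omega .$$

This tends to zero at infinity by dominated convergence. Hence $K$ is compact by the Arzelà-Ascoli theorem, and $L$ is Fredholm of index zero.

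For $\phi=F(1+F)\psi\in\mathcal X$,

$$\int\psi L\phi=-\frac14\int Y_F\,(\Delta\psi)^2\,dM ,$$

where $Y_F$ is $Y$ evaluated at $F$. The integral converges because $2(\beta-\alpha)<\beta$. By (S7), the null space of $L$ is $F(1+F)V$. This space is complementary to $\mathcal X_0$, so $L$ is invertible on $\mathcal X_0$.

Since $\rho-F\in\mathcal X_0$, the implicit function theorem solves $Q(f)+\eta(\rho-f)=0$ for small $\eta$, with

$$f=F-\eta L^{-1}(\rho-F)+O(\eta^2)\quad\text{in }\mathcal X. \tag{S17}$$

It remains to prove that $f\ge0$. By (S17), its negative part $f_-$ is supported outside a disc whose radius tends to infinity as $\eta\to0$. The equation can be written as

$$(\eta+\sigma_f)f_1=\eta\rho_1+\int dk_2\langle f_3f_4(1+f_2)\rangle_\omega ,$$

with $\sigma_f\ge c$ and $1+f>0$ for small $\eta$. Using $(f_3f_4)_-\le f_{3,-}|f_4|+|f_3|f_{4,-}$, we obtain

$$\|f_-\|\le C\Big(\eta+\sup_{\operatorname{supp}f_-}\lambda\Big)\|f_-\| .$$

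The prefactor is below one for small $\eta$, so $f_-=0$.

Finally, $\rho\ne F$ because $\rho$ has compact support. The first-order term in (S17) is therefore nonzero, which gives the lower bound in Theorem 3. ∎
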